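\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cs}{\mathrm{CS}}
\newcommand{\de}{\partial}
\newcommand{\heta}{\hat\eta}
\newcommand{\weta}{\widetilde\eta}
\newcommand{\GE}{\mathcal{G}_E}
\newcommand{\GW}[1]{\mathcal{G}_{E,#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Integral Invariants of 3-Manifolds]{Integral Invariants of 3-Manifolds:\\
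a Sharp Form of the Bott--Cattaneo Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a sharp form of the theorem of Bott and Cattaneo on
configuration-space integrals with coefficients in an acyclic local system.
It covers all closed oriented 3-manifolds and all invariant tensors. The
obstruction to the existence of a propagator is the differential of the
Reidemeister torsion. A combination of trivalent graphs is invariant under
homotopies of the propagator if and only if it is a cocycle, and a suitable
graph complex yields numerical invariants with no cohomological hypothesis
besides acyclicity. For the original complex, granted that a propagator exists,
invariance holds in order one and fails in every higher order, already for
integral homology spheres.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
This note takes up the main theorem of Bott and Cattaneo in \cite{BC2}. They
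build a graph complex $\GE$ out of the invariant tensors of an acyclic
orthogonal local system $E$, and they assert that each connected trivalent
cocycle $\Gamma$ gives an invariant
\begin{equation}\label{I}
I_\Gamma=A_\Gamma+\phi(\Gamma)\,\cs(M,f)
\end{equation}
of a framed rational homology sphere $(M,f)$. Here $A_\Gamma$ is a sum of
configuration-space integrals, $\phi(\Gamma)$ is a constant, and $\cs(M,f)$ is
the Chern--Simons integral of the metric connection that enters $A_\Gamma$.

Cattaneo and Shimizu \cite{CS} noticed that the argument tacitly uses the
vanishing of $H^2(M;\Lambda^2E)$. They removed this assumption for the two-loop
term of Chern--Simons theory, and Kodani and Liu \cite{KL} did so in all orders.
Both papers, like those of Axelrod and Singer \cite{AS}, deal with the adjoint
system of a Lie group, with the structure constants at the vertices. Our aim is
to treat arbitrary tensors, and to find conditions that are necessary as well as
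sufficient.

Throughout, $M$ is a closed connected oriented 3-manifold and $E$ is a real
local system of finite rank with $H^*(M;E)=0$. We assume that $E$ carries a flat
nondegenerate symmetric bilinear form, and call $E$ {\em orthogonal} if the form
is positive definite. We identify $E\otimes E$ with $\operatorname{End}E$ and
$\Lambda^2E$ with $\mathfrak{so}(E)$, and write $I\in E\otimes E$ for the
identity. A closed 1-form with values in $\Lambda^2E$ deforms $E$ to first
order. The Reidemeister torsion $\tau$, which is defined up to sign, therefore
has a differential
\[
d\log\tau:H^1(M;\Lambda^2E)\to\bbR .
\]

Let $C_2(M)$ be the blow-up of $M\times M$ along the diagonal $\Delta$. Its
boundary $S$ is the tangent sphere bundle of $M$. A metric $g$ and a metric
connection $\theta$ determine a closed 2-form $\eta$ on $S$, half the Euler form
of the vertical tangent bundle. It has integral 1 on the fibers and is odd under
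the antipodal map \cite{BC1}. Put $F=E\boxtimes E$, and let $T$ exchange the two
points together with the two factors of $F$. A form is {\em antisymmetric} if
$T^*$ changes its sign. Obvious pullbacks are omitted from the notation.

Fix a flat subbundle $W\subset\Lambda^2E$, and let $W^\perp$ be its annihilator
under the trace form. A {\em $W$-propagator} consists of a pair $(g,\theta)$ and
a closed antisymmetric form $\heta\in\Omega^2(C_2(M);F)$ such that
\begin{equation}\label{bdry}
\heta|_S=\eta\,I+\xi,\qquad \xi\in\Omega^2(M;W).
\end{equation}
We call $\xi$ the {\em regular part}. For $W=\Lambda^2E$ we speak simply of a
propagator. A {\em homotopy} of $W$-propagators is defined in the same way, with
every space multiplied by $[0,1]$. Let $\cP_W$ be the set of homotopy classes.
It is functorially attached to $(M,E,W)$.

In section \ref{sec-hi} we define a graph complex $\GW W$ whose loops take
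values in $W$. For $W=0$ it is $\GE$, and the $0$-propagators are the forms
required in \cite[Lemma 1.2]{BC2}. Our main result is the following

\begin{Thm}\label{thm-1}
The set $\cP_W$ is nonempty if and only if $d\log\tau$ vanishes on the image of
$H^1(M;W^\perp)$. It is then an affine space over $H^1(M;\Lambda^2E/W)$, and for
every combination $\Gamma\in\GW W$ of connected trivalent graphs we have the
following alternative.
\begin{enumerate}
\item If\/ $\Gamma$ is a cocycle, then \eqref{I} defines a polynomial function on
$\cP_W$, which depends on no choice but the homotopy class of $f$.
\item If\/ $\Gamma$ is not a cocycle, then $A_\Gamma$ is nonconstant on every
homotopy class of $W$-propagators, even when $g$ and $\theta$ are fixed.
\end{enumerate}
\end{Thm}

There is always a choice of $W$ for which $\cP_W$ is a point. If $E$ is
orthogonal, the smallest one is the sum $W_0$ of the irreducible subsystems
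$L\subset\Lambda^2E$ with $H^1(M;L)\ne0$. Hence we obtain

\begin{Cor}\label{cor-1}
Let $W=\Lambda^2E$, or let $E$ be orthogonal and $W=W_0$. Then $W$-propagators
exist, and the number $I_\Gamma$ is independent of the $W$-propagator, and so is
an invariant of $(M,f,E)$, if and only if\/ $\Gamma$ is a cocycle of\/ $\GW W$.
\end{Cor}

If $H^1(M;\Lambda^2E)=0$, which by duality is the tacit assumption of
\cite{BC2}, then $W_0=0$ and we recover the theorem of Bott and Cattaneo. The
next result describes what happens to their construction without that
assumption. The {\em order} of a trivalent graph is half its number of vertices.

\begin{Thm}\label{thm-2}
Let $W=0$.
\begin{enumerate}
\item A $0$-propagator exists if and only if $d\log\tau=0$. Every closed oriented
hyperbolic 3-manifold has an acyclic orthogonal local system for which there is
none.
\item If $d\log\tau=0$, every trivalent cocycle of\/ $\GE$ of order one gives a
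numerical invariant.
\item For every $m\ge2$ there are an integral homology sphere $M$, an acyclic
orthogonal $E$ with $d\log\tau=0$, and a connected trivalent cocycle
$\Gamma\in\GE$ of order $m$, such that $A_\Gamma$ takes every real value on the
$0$-propagators with given $g$ and $\theta$.
\end{enumerate}
\end{Thm}

Thus the gap in \cite{BC2} cannot be closed by a better proof. One has either to
replace numbers by polynomials, as in Theorem \ref{thm-1}, or to strengthen the
cocycle condition, as in Corollary \ref{cor-1}.

The link with the torsion is known for abelian coefficients, from work of Lescop
\cite{L} and Shimizu \cite{S1}. For general coefficients it was expected
\cite{S2}, on the evidence of Shimizu's Morse-theoretic formula for the
obstruction and of the gluing formula of Kitano and Shimizu \cite{KS}. See
\cite{MW} for the variation of the analytic torsion in Chern--Simons theory. The
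sufficiency of the cocycle condition is proved by the method of
\cite{AS,K,BC1,BC2}, with loops treated as in \cite{CS,KL}.

Section \ref{sec-tor} deals with the torsion, sections \ref{sec-Theta} and
\ref{sec-hi} with the invariants, and section \ref{sec-ex} with the
counterexamples. The classification of propagators is elementary and we give it
now. The existence of the class $[\xi]$ is due to \cite{CS}.

\begin{Lem}\label{lem-heta}
\begin{enumerate}
\item Propagators exist. Every $W$-propagator is homotopic to one with any
prescribed $(g,\theta)$.
\item Any two propagators satisfy $\heta_1-\heta_0=d\beta$, where $\beta$ is
antisymmetric and $\beta|_S=\mu I+b$ with $\mu\in\Omega^1(S)$ and
$b\in\Omega^1(M;\Lambda^2E)$. The form $b$ is unique modulo exact forms, and
$db=\xi_1-\xi_0$. If the two propagators have the same $(g,\theta)$, one can take
$\mu=0$.
\item The set $\cP_W$ is nonempty if and only if\/ $[\xi]$ maps to zero in
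$H^2(M;\Lambda^2E/W)$. It is then an affine space over $H^1(M;\Lambda^2E/W)$, the
difference of two points being the class of $b$.
\end{enumerate}
\end{Lem}

\begin{proof}
1. Take a $T$-invariant tubular neighborhood $N$ of $\Delta$ and extend $I$ over
it by parallel transport. Extend $\eta$ radially, multiply it by a radial cutoff
function and by $I$, and call the result $\weta$. Then $d\weta=-\Phi I$, where
$\pm\Phi$ is a Thom form of $N$ which vanishes near $\Delta$. By the K\"unneth
formula $F$ is acyclic on $M\times M$, so $\Phi I=d\alpha$ with $\alpha$
antisymmetric. We get the propagator
\begin{equation}\label{std}
\heta=\weta+\alpha,\qquad \xi=\alpha|_\Delta .
\end{equation}
A path of pairs $(g,\theta)$ gives a closed odd form $\eta$ on $S\times[0,1]$.
Write $\eta=\eta_0+d\mu$, with $\mu$ odd and zero at time 0, and extend $\mu I$
to an antisymmetric form $\widetilde\mu$ by the same cutoff. Then
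$\heta_0+d\widetilde\mu$ is a homotopy with constant regular part.

2. Let $\cK$ be the complex of antisymmetric $F$-valued forms on $C_2(M)$ whose
restriction to $S$ is pulled back from $\Delta$. It contains the antisymmetric
forms on $M\times M$. Both complexes restrict onto $\Omega^*(M;\Lambda^2E)$, and
the kernels have the same cohomology by excision. Hence $\cK$ is acyclic. This
gives $\beta$ when the pairs $(g,\theta)$ agree, and the homotopy just
constructed reduces the general case to that one.

For uniqueness, suppose that $d\beta=0$. Then $\mu$ is closed and odd. Since
$H^1(S)=H^1(M)$ is even, $\mu$ is the differential of an odd function.
Subtracting an exact form from $\beta$, we can make $\mu$ zero without changing
$b$. Now $\beta$ is exact in $\cK$, so $b$ is exact.

3. Every $b\in\Omega^1(M;\Lambda^2E)$ extends to an antisymmetric form $\beta$ on
$M\times M$, and adding $d\beta$ to $\heta$ adds $db$ to $\xi$. Together with 2,
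this gives the existence criterion. It also shows that every class in
$H^1(M;\Lambda^2E/W)$ is the difference between a given $W$-propagator and some
other one. Differences are clearly additive.

If $\heta_0$ and $\heta_1$ are homotopic, integration of the homotopy along
$[0,1]$ gives a form $\beta$ for which $b$ has values in $W$. Conversely, let the
difference be zero. By 1 we may assume that the pairs $(g,\theta)$ agree and that
$\beta\in\cK$. After changing $\beta$ by an exact form, $b$ has values in $W$.
Then $\heta_0+d(t\beta)$ is a homotopy of $W$-propagators.
\end{proof}

\section{The torsion}\label{sec-tor}
We will need the higher derivatives of $\log\tau$ as well as the first. Let
$a_1,\dots,a_m\in\Omega^1(M;\Lambda^2E)$ be closed forms with disjoint supports.
The connection $\nabla+\sum s_ja_j$ is flat over the ring
$\bbR[s_1,\dots,s_m]/(s_1^2,\dots,s_m^2)$. Denote by
$\de_1\cdots\de_m\log\tau$ the coefficient of $s_1\cdots s_m$ in the logarithm of
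its torsion. For $m\ge2$ define the wheel integral
\[
w(a_1,\dots,a_m)=\int_{M^m}\Tr\bigl(a_1(x_1)\,\heta(x_1,x_2)\cdots
a_m(x_m)\,\heta(x_m,x_1)\bigr).
\]
The following proposition is a form of the familiar one-loop expansion of a
determinant.

\begin{Prop}\label{prop-tor}
For every propagator, and with signs that depend only on $m$, we have
\[
\de_1\log\tau=\pm\int_M\Tr(a_1\,\xi)
\]
if $m=1$, and
\[
\de_1\cdots\de_m\log\tau=\pm\sum_\sigma w(a_1,a_{\sigma(2)},\dots,a_{\sigma(m)})
\]
if $m\ge2$, where $\sigma$ runs over the permutations of\/ $\{2,\dots,m\}$.
\end{Prop}

\begin{proof}
A change of propagator changes $\heta$ and $\xi$ by exact forms, so by Stokes'
theorem it does not affect the right-hand sides. We use \eqref{std}, with $N$ so
thin that it misses $\supp a_i\times\supp a_j$ for $i\ne j$. Then $\heta$ may be
replaced by $\alpha$ in the wheels. The plan is to replace $\alpha$ in turn by a
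kernel of finite rank.

Choose a smooth triangulation which is very fine compared with $N$ and with the
distances between the supports. Let $C$ be its cochain complex with coefficients
in $E$, these being taken at the barycenters. Choose a smooth partition of unity
$\{\lambda_v\}$ with compact supports in the open stars of the vertices. The
Whitney forms \cite{W}
\[
\omega_{[v_0\dots v_k]}=k!\sum_i(-1)^i\lambda_{v_i}\,
d\lambda_{v_0}\cdots\widehat{d\lambda_{v_i}}\cdots d\lambda_{v_k},
\]
multiplied by flat sections over the stars, define a chain map
$\iota:C\to\Omega^*(M;E)$.

For the opposite direction we use de Rham's regularization. Let $\varphi_z$ be a
finite-dimensional family of diffeomorphisms close to the identity, such that
$z\mapsto\varphi_z(x)$ is a submersion for each $x$. Define $(r\omega)(c)$, for a
simplex $c$, as the average of $\int_c\varphi_z^*\omega$ against a smooth
compactly supported probability density in $z$. Coefficients are transported
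along short paths. Then $r$ is a chain map, and $(r\omega)(c)$ is the integral of
$\omega$ against a smooth scalar form supported near $c$. If $v$ is not a vertex
of $c$, then $\lambda_v$ vanishes near $c$. So for $\varphi_z$ close enough to the
identity, the functions $\lambda_v\circ\varphi_z$ define a face-preserving map of
$c$ to itself. This map has degree one, and it follows that $r\iota=1$.

To a kernel $k=\mu\boxtimes\nu$ we associate the operator
$K\omega=(-1)^{\deg\omega}\mu\int\langle\nu,\omega\rangle$, and we extend by
linearity. Then $dk$ corresponds to the graded commutator $[d,K]$. For kernels of
degree 3 one checks on decomposable forms that
\begin{equation}\label{str}
\int_{M^m}\Tr\bigl(k_1(x_1,x_2)\cdots k_m(x_m,x_1)\bigr)
=(-1)^{m-1}\Str(K_1\cdots K_m).
\end{equation}

The kernel of $\iota r$ is $\Phi'I$, where the scalar form $\Phi'$ is the kernel
of the same operator for trivial coefficients. It is closed and compactly
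supported in $N$. It is a Thom form, because that operator fixes the constant
function. Thus $\pm\Phi=\Phi'+d\kappa$, with $\kappa$ scalar and compactly
supported in $N$. Let $H$ be a contraction of $C$, so that $dH+Hd=1$, and let
$\alpha'$ be the kernel of $\iota Hr$. Then $d\alpha'=\Phi'I$, and acyclicity
gives
\[
\pm\alpha=\alpha'+\kappa I+\text{an exact form}.
\]
The term $\kappa I$ contributes nothing to our integrals: for $m=1$ because
$\Tr a_1=0$, and for $m\ge2$ because of its support. Put $B_j=r\,a_j\,\iota$. By
\eqref{str}, the right-hand side in the proposition is, up to a sign depending
on $m$,
\begin{equation}\label{fin}
\sum_\sigma\Str\bigl(B_1H\,B_{\sigma(2)}H\cdots B_{\sigma(m)}H\bigr).
\end{equation}

It remains to compare \eqref{fin} with the torsion. Let $d_s$ and $\iota_s$ be the
simplicial differential and the Whitney map of the deformed connection. Each star
meets at most one support, so $\iota_s=\iota+\sum s_j\iota_j$. Here $\iota_j$ is
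obtained from $\iota$ by inserting, on each star, the traceless matrix
$-\int a_j$, integrated from the barycenter. Put $Y_j=r\iota_j$. For $i\ne j$ the
products $a_i\iota_j$, $B_iY_j$ and $Y_iY_j$ vanish for reasons of support.
Applying $r$ to the identity $(d+\sum s_ja_j)\iota_s=\iota_sd_s$, we get
\[
\Bigl(d+\sum s_jB_j\Bigr)Y=Yd_s,\qquad Y=r\iota_s=\prod(1+s_jY_j).
\]
The diagonal blocks of $Y_j$ are traceless, so $Y$ has determinant 1 in each
degree. Therefore $d_s$ and $d+\sum s_jB_j$ have the same torsion.

A first-order change $\dot d$ of an acyclic differential with contraction $H$
equals $[\dot dH,d]$. It is thus induced by a change of basis, and it changes
$\log\tau$ by $\pm\Str(\dot dH)$, the sign depending on the convention for $\tau$.
Apply this to the differential $d+B$, where $B=\sum_{j\ge2}s_jB_j$. It has the
contraction $H(1+BH)^{-1}$, so the coefficient of $s_1$ in $\log\tau$ is
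\[
\pm\Str\bigl(B_1H(1+BH)^{-1}\bigr).
\]
The coefficient of $s_2\cdots s_m$ in this expression is \eqref{fin}, up to sign.
\end{proof}

By Poincar\'e duality $H^2(M;\Lambda^2E/W)$ is dual to $H^1(M;W^\perp)$. So the
case $m=1$ and Lemma \ref{lem-heta} prove the assertions about $\cP_W$ in
Theorem \ref{thm-1}. The next example completes the proof of Theorem
\ref{thm-2}(1).

\begin{Exa}
Let $M$ be hyperbolic. By Agol's theorem \cite{A}, a finite cover of $M$ fibers
over the circle, with connected fiber of genus $\mathsf g\ge2$. Let $\Psi$ be the
monodromy on the first cohomology of the fiber, and put
$R(t)=\det(1-t\Psi)/(1-t)^2$. Pull back from the circle the flat plane bundle with
holonomy $t\in U(1)$, and let $E_t$ be its direct image on $M$. It is orthogonal,
and its cochain complex is that of the plane bundle on the cover. So it is acyclic
for all but finitely many $t$, and the usual formula for a mapping torus gives
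$|\tau(E_t)|=|R(t)R(t^{-1})|^{\pm1}$. The rational function $R(t)R(t^{-1})$ grows
like $t^{2\mathsf g-2}$ at infinity. Hence it is not constant on any arc of
$U(1)$, and $d\log\tau\ne0$ at some $E_t$.
\end{Exa}

\section{The $\Theta$-invariant}\label{sec-Theta}
The only trivalent graph of order one without loops is $\Theta$. For any flat
trilinear forms $\rho_1,\rho_2$ at its vertices it is a cocycle of $\GE$, and
\[
A_\Theta=\int_{C_2(M)}\langle\rho_1\rho_2,\heta^3\rangle .
\]

\begin{proof}[Proof of Theorem \ref{thm-2}(2)]
Along a homotopy of propagators, Stokes' theorem expresses the change of
$A_\Theta$ as the integral of $\langle\rho_1\rho_2,(\eta I+\xi)^3\rangle$ over
$S\times[0,1]$. The fiber integrals of $\eta$, $\eta^2$ and $\eta^3$ are $1$, $0$
and $p_1/4$, where $p_1$ is the Pontrjagin form \cite{BC1}. With the conventions
of \cite{BC2}, it follows that
\[
I_\Theta=A_\Theta-\tfrac14\langle\rho_1,\rho_2\rangle\,\cs(M,f)
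\]
changes by the integral over $M\times[0,1]$ of an expression quadratic in $\xi$.

By Lemma \ref{lem-heta}, two $0$-propagators are joined by a homotopy with
$\xi=0$, followed by one of the form $\heta+d(t\beta)$ with $\beta|_S=b$ closed.
The second has regular part $dt\wedge b$. In both cases the quadratic expression
vanishes.
\end{proof}

For the structure constants of a Lie algebra this computation is in \cite{CS}. It
succeeds because the error is quadratic in $\xi$. In higher order a double edge
produces an error that is linear in $\xi$, and the graph complex has to record it.

\section{The higher invariants}\label{sec-hi}
\begin{Def}
A {\em decorated graph} is a connected graph with numbered vertices of valence at
least three. Loops and multiple edges are allowed, and the edges that are not
loops are oriented. Each vertex $v$ carries a flat multilinear form $\rho_v$. This
form has one argument in $W$ for each loop at $v$, and one argument in $E$ for
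each other edge at $v$.

The space $\GW W$ is spanned by the decorated graphs, subject to multilinearity in
the $\rho_v$ and to the following relation. If an isomorphism from $\Gamma$ to
$\Gamma'$ respects the tensors, permutes the vertex numbers by $\sigma$ and
reverses $l$ oriented edges, then
$\Gamma=(-1)^l\operatorname{sgn}(\sigma)\,\Gamma'$.
\end{Def}

Let $e$ be an edge which is not a loop. Using the relation, arrange that $e$ runs
from vertex 1 to vertex 2. Contract it, put the new vertex first, and keep the
other vertices in order. The new vertex gets the tensor $\rho_1\otimes\rho_2$,
with $I$ inserted in the two arguments that belong to $e$. Any other edge joining
1 and 2 becomes a loop. Its two arguments, in the order tail, head, make up one
argument in $E\otimes E$, which we restrict to $W$. The sum of these contractions
over all $e$ is $\delta\Gamma$. Contractions of two edges anticommute, so
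$\delta^2=0$.

If $W=0$, every graph with a loop is zero. Then only the edges with no parallel
edge contribute to $\delta$; these are called {\em regular} in \cite{BC2}. So we
recover the connected part of $\GE$, in valences $\ge3$. (As is implicit in
\cite{BC2}, graphs are multilinear in their tensors, and a numbering of the edges
serves only to name the arguments.)

Given a $W$-propagator, attach $\heta(x_i,x_j)$ to each edge from $i$ to $j$,
attach $\xi(x_i)$ to each loop at $i$, and apply the tensors. If $\Gamma$ has $n$
vertices, this gives a closed form $\omega_\Gamma$ on the compactified
configuration space $C_n(M)$ of \cite{AS}. For trivalent $\Gamma$ we put
\[
A_\Gamma=\int_{C_n(M)}\omega_\Gamma .
\]
This respects the relations, since $\heta$ is antisymmetric and $\dim M$ is odd.

\begin{Prop}\label{prop-var}
Let\/ $\Gamma$ be trivalent with $n$ vertices. There is a constant $\phi(\Gamma)$
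such that, for every homotopy of $W$-propagators,
\begin{equation}\label{var}
\Bigl[A_\Gamma+\phi(\Gamma)\,\cs(M,f)\Bigr]_{t=0}^{t=1}
=\pm\int_{C_{n-1}(M)\times[0,1]}\omega_{\delta\Gamma},
\end{equation}
with a sign depending only on $n$. If\/ $\Gamma$ has a loop then $\phi(\Gamma)=0$.
Otherwise $\phi(\Gamma)$ is the complete contraction of the tensors, multiplied by
a number that depends only on the underlying numbered and oriented graph.
\end{Prop}

\begin{proof}
By Stokes' theorem the change of $A_\Gamma$ is a sum over the faces of $C_n(M)$ of
codimension one. Consider the face where a set $Q$ of $q\ge2$ vertices collapses.
It fibers over $C_{n-q+1}(M)\times[0,1]$. The fiber is the compactified space of
configurations of $q$ points in a tangent space, modulo translations and scalings,
and has dimension $3q-4$.

An edge joining two distinct vertices of $Q$ carries $\eta I+\xi$ on this face.
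All other factors come from the base, and so does $\xi$. Expand the product, and
let $B$ be the set of edges for which $\eta I$ is chosen. We have to integrate
$\prod_{e\in B}\eta_e$ along the fiber. The form $\eta$ is the Chern--Weil image
of an $SO(3)$-equivariant form on $S^2$, and the Chern--Weil map commutes with
products and with fiber integration. So the result is a universal invariant
polynomial in the curvature, of form degree $2|B|-3q+4$. By trivalence this degree
is at most 4. The result is therefore zero unless the degree is 0 or 4.

In degree 4, every half-edge at $Q$ belongs to an edge of $B$. As $\Gamma$ is
connected, all vertices collapse and there are no loops. The contribution is the
complete contraction of the tensors times a universal multiple of
$\int_{M\times[0,1]}p_1$. The last integral is, up to sign, the change of
$\cs(M,f)$, and we define $\phi(\Gamma)$ so as to cancel this term.

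In degree 0 the integral can be computed on one fiber. Since $2|B|=3q-4$, some
vertex $x$ has valence at most two in the graph $(Q,B)$. Let $q\ge3$. If that
valence is 0 or 1, the integrand is pulled back from a space of lower dimension.
If two edges of $B$ join $x$ to the same vertex, it contains the square of an area
form. If they join $x$ to distinct vertices $y$ and $z$, then Kontsevich's
involution $x\mapsto y+z-x$ preserves the integrand and reverses the orientation
\cite{K}. In each case the integral is zero.

There remains $q=2$ and $B=\{e\}$. Number the ends of $e$ as 1 and 2. The fiber
integral of $\eta$ is 1, the edge $e$ inserts $I$, and the edges parallel to $e$
carry $\xi$, which has values in $W$. This is the integrand of the graph obtained
by contracting $e$. The sum over $e$ is the right-hand side of \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
The assertions about $\cP_W$ have been proved. If $\delta\Gamma=0$, then
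\eqref{var} shows that $I_\Gamma$ is a function on $\cP_W$. By Lemma
\ref{lem-heta}, this affine space is parametrized by forms
$\heta+\sum z_i\,d\beta_i$ with $(g,\theta)$ fixed, and $A_\Gamma$ is a polynomial
in the $z_i$. The framing enters only through $\cs(M,f)$, which depends on its
homotopy class. This proves 1.

Now let $\delta\Gamma\ne0$, and fix any $W$-propagator $\heta$. Let $\beta$ range
over the antisymmetric 1-forms on $M\times M$ such that $\beta|_\Delta$ has values
in $W$. Then $\heta+d(t\beta)$ is a homotopy of $W$-propagators with constant
$(g,\theta)$. By \eqref{var}, $A_\Gamma(\heta+d\beta)-A_\Gamma(\heta)$ is a
polynomial in $\beta$ of degree at most $k$, the largest number of edges occurring
in $\delta\Gamma$. We show that its homogeneous part of degree $k$ is not zero. Up
to a common sign, this part is the sum, over the graphs in $\delta\Gamma$ with $k$
edges, of
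\begin{equation}\label{top}
\frac1k\sum_e\int\Bigl\langle\prod_v\rho_v\,,\,
\beta_e\prod_{e'\ne e}d\beta_{e'}\Bigr\rangle .
\end{equation}
Here $\beta_e$ is $\beta$ evaluated at the ends of $e$, and we integrate over one
copy of $M$ for each vertex.

Choose an underlying graph $\gamma$ with $k$ edges whose component in
$\delta\Gamma$ is not zero. It has one vertex of valence four, which we call the
root, and its other vertices are trivalent. Choose a spanning tree and orient its
edges away from the root. Orient the other edges arbitrarily, the loops included.
Let $\rho$ be the total tensor with which $\gamma$ then occurs. The sum
$\bar\rho$ of its images under the automorphisms of $\gamma$, taken with the signs
of the defining relation, is not zero.

Choose disjoint balls $D_v\subset M$, one for each vertex. For an edge $e$ from
$v$ to $v'$, take a scalar 1-form $s_e$ compactly supported in
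$D_v\times D_{v'}$, and a flat section $y_e$ of $F$ over this set. If $e$ is a
loop, require $y_e$ to lie in $W$ along $\Delta$. Substitute
\[
\beta=\sum_e z_e\bigl(s_ey_e-T^*(s_ey_e)\bigr)
\]
in \eqref{top}, and take the coefficient of $\prod z_e$.

Consider a term of this coefficient, coming from a graph $\gamma'$. It matches the
edges of $\gamma'$ bijectively with those of $\gamma$, and it confines each
half-edge of $\gamma'$ to one of the balls. Every ball receives three or four
half-edges. The term vanishes unless the half-edges at each vertex lie in a single
ball. Since valences are at least three, each ball then contains exactly one
vertex, and the matching is an isomorphism of $\gamma'$ with $\gamma$. By Stokes'
theorem it does not matter which edge is left undifferentiated. So the coefficient
is
\begin{equation}\label{coef}
\pm\,2^{\#\text{loops}}\;\bar\rho\Bigl(\bigotimes_e y_e\Bigr)
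\int s_{e_0}\prod_{e\ne e_0}ds_e ,
\end{equation}
where we take for $e_0$ an edge whose tail is the root. The $y_e$ can be chosen so
that the value of $\bar\rho$ is not zero.

It remains to choose the $s_e$. Put $s_e=u_e\boxtimes\nu_e$ for edges in the tree
and $s_e=u_e\boxtimes du'_e$ for the others. Here $u_e,u'_e$ are functions and
$\nu_e$ is a 1-form, each compactly supported in the appropriate ball. For a tree
edge we have $ds_e=du_e\boxtimes\nu_e+u_e\boxtimes d\nu_e$. A term of the product
that uses the second summand for some edges is zero: at the head of such an edge
farthest from the root, it has degree 4. Thus the integral in \eqref{coef} is, up
to sign, a product over the vertices. The root contributes an integral of the form
$\int u_0\,du_1\,du_2\,du_3$, and each other vertex one of the form
$\int\nu\,du_1\,du_2$. Every function or form occurs just once, so all these
factors can be made nonzero. This proves 2.
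\end{proof}

\section{The counterexamples}\label{sec-ex}
Fix $m\ge2$. We will construct a cocycle whose integral is an $m$th derivative of
$\log\tau$. First we need a homology sphere on which the first derivative vanishes
and this one does not.

Let $M_0$ be a Seifert fibered integral homology sphere with four exceptional
fibers, whose orders $n_i$ are distinct large primes. Its fundamental group is
\[
\pi=\langle x_1,\dots,x_4,h\mid h\text{ central},\ x_i^{n_i}=h^{b_i},\
x_1x_2x_3x_4=1\rangle .
\]
This group is residually finite and $h$ has infinite order. Choose a finite
quotient $\bar\pi$ in which $h$ has order $n>6$, and put $\zeta=e^{2\pi i/n}$. In
the real regular representation of $\bar\pi$, let $U$ and $U'$ be the
subrepresentations on which $h$ has the eigenvalues $\zeta^{\pm1}$ and
$\zeta^{\pm2}$, respectively.

Next we take a family of $SU(2)$ representations of the kind studied in \cite{FS}.
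Each unit quaternion is conjugate to $e^{\qi\vartheta}$ for one {\em angle}
$\vartheta\in[0,\pi]$. Prescribe for $x_i$ an angle $\pi k_i/n_i$ close to $\pi/2$,
with $k_i\equiv b_i\pmod 2$. The angle of a product of two such elements ranges
from nearly 0 to nearly $\pi$, and the factors commute only at the extremes. So
there is a representation with these angles such that
\[
h\mapsto-1,\qquad x_1x_2\mapsto\qi,\qquad x_3x_4\mapsto-\qi ,
\]
and no $x_i$ commutes with $\qi$. Conjugating $x_3$ and $x_4$ by $e^{\qi s}$ gives
a family of representations. Let $P_s$ be the corresponding orthogonal local
system, with fiber the quaternions.

The real part of $x_2x_3$ is a nonconstant function of $s$, so its angle has
nonzero derivative on some interval. Let $\gamma\subset M_0$ be a knot that
represents a high power of $x_2x_3$ and is trivial in $\bar\pi$. On that interval,
$\gamma$ acts on $P_s$ with the double eigenvalues $e^{\pm i\vartheta(s)}$, where
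$\vartheta'\ne0$ and $\vartheta$ takes every value modulo $2\pi$.

The family $P_s$ is obtained by bending along the vertical torus $\Sigma$ with
fundamental group $\langle x_1x_2,h\rangle$. On a collar $\Sigma\times[0,1]$,
multiplication by $\qi$ is a flat section of $\mathfrak{so}(P_s)$. Multiply it by
$m$ bump forms on $[0,1]$ with integral one and disjoint supports. We get closed
forms $a_1,\dots,a_m$ with disjoint supports. For a suitable direction of the
collar, adding $\sum t_ja_j$ to the connection turns $P_s$ into $P_{s+\sum t_j}$.

Put $\psi=\pi/2m$. Let $r(u)\in\bbZ[u]$ be the product of the minimal polynomials
of the nonzero algebraic integers $2\cos l\psi$, $0\le l<m$. Then $r(2)=0$ and
$r(0)\ne0$. By Seifert's theorem \cite{Se}, every symmetric integral Laurent
polynomial with value 1 at 1 is the Alexander polynomial of a knot in $S^3$. So
there is a knot $K$ with
\[
\Delta_K(t)=1+u^m\,r(u)^{m+1},\qquad u=t+t^{-1}.
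\]
The even function $G(\vartheta)=\log|\Delta_K(e^{i\vartheta})|$ vanishes to order
exactly $m$ at $\pm m\psi=\pm\pi/2$, and to higher order at $l\psi$ for $|l|<m$.

Replace a tubular neighborhood of $\gamma$ by the exterior of $K$, gluing the
longitude of $K$ to the meridian of $\gamma$ and the meridian of $K$ to a
longitude of $\gamma$. The result is an integral homology sphere $M$. Collapsing
the exterior of $K$ back to the solid torus gives a smooth map $M\to M_0$. We use
it to pull back local systems and the forms $a_j$.

\begin{Lem}\label{lem-adm}
Let $L$ be an orthogonal local system on $M_0$. Assume that $h$ fixes no nonzero
vector, and that the eigenvalues of the holonomy $L(\gamma)$ lie among the
$e^{il\psi}$ with $|l|\le m$. Then $L$ is acyclic on $M$ and has a $0$-propagator
there. Along small orthogonal deformations of $L$ on $M_0$,
\begin{equation}\label{sat}
\log|\tau(M;L)|=\mathrm{const}\pm\log\bigl|\det\Delta_K(L(\gamma))\bigr| .
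\end{equation}
\end{Lem}

\begin{proof}
The manifold $M_0$ is the union of a product of a surface with the circle and of
four solid tori. Their cores $c_i$ satisfy $c_i^{n_i}=h^{\pm1}$. So $L$ is acyclic
on all the pieces and on their boundaries, and hence on $M_0$. By
multiplicativity of the torsion, $\tau(M_0;L)$ is a product of powers of
$\det(1-L(h))$ and of the $\det(1-L(c_i))$; compare \cite{F}.

These factors are stationary. Indeed, let $z$ be a 1-cocycle of $\pi$ with values
in the orthogonal module $\mathfrak{so}(L)$. Since $h$ is central, the component
of $z(h)$ fixed by $h$ is fixed by $\pi$. But the $\pi$-invariant component of $z$
is a homomorphism, and is zero because $H_1(M_0)=0$. So $z$ is a coboundary on
$\langle h\rangle$. The same is then true on $\langle c_i\rangle$, which contains
$\langle h\rangle$ with finite index. Thus $d\log\tau=0$ on $M_0$, at $L$ and at
the nearby orthogonal systems.

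Now consider the algebraic mapping cone, over $\bbZ[t^{\pm1}]$, of the map from
the exterior of $K$ to the solid torus. By Milnor's theorem \cite{M}, the torsions
of these two spaces over $\bbQ(t)$ differ by the factor $\Delta_K^{\pm1}$, up to
$\pm t^k$. The homology of the cone is the Alexander module. So the cone is
acyclic over $\bbQ[t^{\pm1},\Delta_K^{-1}]$, with torsion $\Delta_K^{\pm1}$. By
excision, substituting the holonomy of $\gamma$ for $t$ computes the cone of
$M\to M_0$. Hence, for any unimodular local system on which $\Delta_K(\gamma)$ is
invertible, $M\to M_0$ induces an isomorphism in cohomology and multiplies the
torsion by $\pm\det\Delta_K(\gamma)^{\pm1}$. This applies to first-order
deformations as well. It proves acyclicity and \eqref{sat}.

The eigenvalues of $\gamma$ on $\mathfrak{so}(L)$ are of the form $e^{il\psi}$
with $l\in\bbZ$. We claim that $\Delta_K$ does not vanish at any of them. Such a
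root of unity, if its order is $d$, is Galois conjugate to $e^{2\pi i/d}$, where
$d$ divides $4m$. For $d=1$ or $d\ge4$ the latter is some $e^{il\psi}$ with
$0\le l\le m$, where $\Delta_K=1$. For $d=2$ or $d=3$ the integer $u$ is congruent
to 2 modulo $d$, so that $\Delta_K\equiv1\pmod d$. This proves the claim. It
follows that every class in $H^1(M;\mathfrak{so}(L))$ comes from $M_0$.

Finally, $L(\gamma)$ is diagonalizable and $\Delta_K'$ vanishes at its
eigenvalues, because $m\ge2$. So $\det\Delta_K(L(\gamma))$ is stationary under
every first-order deformation. Therefore $d\log\tau=0$ on $M$, and Theorem
\ref{thm-2}(1) gives a $0$-propagator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}(3)]
Let $P=P_s$, where $\vartheta(s)\equiv\psi$ modulo $2\pi$, and put
\[
V=U\otimes(\bbR\oplus P)^{\otimes m},\qquad
E=V\oplus P^{(1)}\oplus\dots\oplus P^{(2m)},
\]
where the $P^{(v)}$ are copies of $P$. Then $E$ is an orthogonal sum of copies of
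$P$ and of the systems $U\otimes P^{\otimes k}$, $0\le k\le m$. Lemma
\ref{lem-adm} applies to each summand. So $E$ is acyclic on $M$, and for given
$(g,\theta)$ it has a $0$-propagator $\heta_0$ which is a direct sum of
$0$-propagators of the summands. In particular $d\log\tau=0$.

For $p\in P$ define $X_{2j-1}(p)\in\operatorname{End}V$ as follows. It acts only
on the $j$th factor $\bbR\oplus P$, where it sends $1$ to $p$ and kills $P$. Let
$X_{2j}(p)$ be its transpose. The operators $X_v(p)$ and $X_{v'}(p')$, for
$v\ne v'$, commute unless $\{v,v'\}=\{2j-1,2j\}$ for some $j$.

For each cyclic order $o$ of $\{1,\dots,2m\}$, let $\Gamma_o$ be the oriented
circle through these vertices in the order $o$, together with the $m$ chords from
$2j-1$ to $2j$. At the vertex $v$ put the tensor
\[
\langle y,X_v(p)\,y'\rangle .
\]
Here $y$ and $y'$ are the $V$-components of the arguments on the incoming and the
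outgoing edge of the circle, and $p$ is the $P^{(v)}$-component of the argument on
the chord. Set $\Gamma=\sum_o\Gamma_o$.

This is a cocycle of $\GE$. The contraction of a chord is zero, because
$P^{(2j-1)}$ is orthogonal to $P^{(2j)}$. A regular edge of the circle, from $v$ to
$v'$, is not parallel to a chord, so $X_v$ and $X_{v'}$ commute. Its contraction
therefore cancels the contraction of the edge from $v'$ to $v$ in the cyclic order
with $v$ and $v'$ exchanged.

Choose disjoint open neighborhoods $O_j$ of the supports of the $a_j$. Let
$\beta_j$ be a 1-form with values in $P^{(2j-1)}\boxtimes P^{(2j)}$, compactly
supported in $O_j\times O_j$, with $\beta_j|_\Delta=a_j$. Since the $a_j$ are
closed,
\[
\heta=\heta_0+\sum_j z_j\,d(\beta_j-T^*\beta_j)
\]
is a $0$-propagator for all real $z_j$.

In $A_\Gamma(\heta)$ the $j$th chord carries $z_j\,d\beta_j$ and the circle
carries $\heta_0$. So the integral extends over $\prod_jC_2(O_j)$, and we can apply
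Stokes' theorem in each factor. This replaces $d\beta_j$ by $a_j$ and makes the
vertices $2j-1$ and $2j$ collide. The integral over the sphere of directions is
zero unless these vertices are adjacent on the circle. If they are, it is $+1$ or
$-1$ according to which comes first. So the pair contributes the commutator
$[X_{2j-1},X_{2j}]$, evaluated on $a_j\in P\otimes P$. On the $j$th factor, this
commutator acts as $a_j$ on $P$ and as $-\Tr a_j=0$ on $\bbR$. Hence only the
summand $U\otimes P^{\otimes m}$ of $V$ survives.

What remains is the sum, over the cyclic orders of the $m$ pairs, of the wheel
integrals of this summand, with $a_j$ acting on the $j$th factor. By Proposition
\ref{prop-tor},
\[
A_\Gamma(\heta)=\pm z_1\cdots z_m\,
\frac{\de^m}{\de s_1\cdots\de s_m}
\log\bigl|\tau(M;U\otimes P_{s_1}\otimes\dots\otimes P_{s_m})\bigr|
\]
at $s_1=\dots=s_m=s$. By \eqref{sat}, the logarithm is a constant plus
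\[
\pm\,2^m\dim U\sum_{\epsilon\in\{\pm1\}^m}
G\bigl(\epsilon_1\vartheta(s_1)+\dots+\epsilon_m\vartheta(s_m)\bigr).
\]
Only the two terms with all $\epsilon_j$ equal contribute to the derivative, and
they contribute equally because $G$ is even. Thus
\[
A_\Gamma(\heta)=\pm\,2^{m+1}\dim U\;\vartheta'(s)^m\,G^{(m)}(\pi/2)\;
z_1\cdots z_m ,
\]
and the coefficient is not zero.
\end{proof}

The propagators just used mix different summands of $E$. One might hope to save
the original statement by admitting only propagators that are invariant under all
flat isometries of $E$. This does not suffice.

\begin{Prop}\label{prop-eq}
For $m=2$, Theorem \ref{thm-2}(3) remains true if the $0$-propagators are required
to be invariant under all flat isometries of $E$.
\end{Prop}

\begin{proof}
Keep the manifold $M$ constructed for $m=2$, but now let $P=P_s$ with
$\vartheta(s)\equiv\pi/2$. Put
\[
(U_1,U_2,U_3,U_4)=(P,U,U',\bbR),\qquad E=\bigoplus_{i<j}U_i\otimes U_j .
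\]
Lemma \ref{lem-adm} applies to the six summands. Averaging over the compact group
of flat isometries gives an invariant $0$-propagator $\heta_0$. It respects the
splitting, since the group contains the sign changes of the summands.

A graph drawn on the sphere, with four faces labeled $1,\dots,4$, is decorated as
follows. An edge between the faces $i$ and $j$ is assigned the summand
$U_i\otimes U_j$, and at each vertex we contract the two copies of $U_i$ that meet
in a corner of the face $i$. Let $\Gamma_0$ be the tetrahedron. Let $\Gamma_{ij}$
consist of two bigons, labeled $i$ and $j$, joined by two regular edges.

The reflection of $\Gamma_{ij}$ that preserves each face exchanges the regular
edges. It permutes the vertices evenly and reverses the four edges of the bigons.
So the two terms of $\delta\Gamma_{ij}$ are equal. Up to sign, each is also the
contraction of the edge of $\Gamma_0$ between the faces $i$ and $j$. Orient
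$\Gamma_{ij}$ so that this sign is $+$. Then
\[
\Gamma=\Gamma_0-\tfrac12\sum_{i<j}\Gamma_{ij}
\]
is a cocycle of $\GE$.

The images of $x_1$ and $x_2$ have large orders and do not commute, so they
generate a dense subgroup of $SU(2)$. The kernel of $\pi\to\bar\pi$ then has dense
image too. Hence the flat isometries of $E$ commute with the action of $SU(2)$ on
the factors $P$. They also commute with $h$, so they preserve $P\otimes U$ and
$P\otimes U'$, and they fix the forms $a_1\otimes1$ and $a_2\otimes1$ on these two
summands. Extend these forms from $\Delta$ to antisymmetric forms $\beta_1$ and
$\beta_2$ with values in the same summands, compactly supported in $O_1\times O_1$
and $O_2\times O_2$. By averaging we may take them to be invariant.

Consider the coefficient of $z_1z_2$ in
$A_\Gamma(\heta_0+z_1\,d\beta_1+z_2\,d\beta_2)$. Since $O_1$ and $O_2$ are
disjoint, a graph contributes only if it has an edge of type $12$ and an edge of
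type $13$ with no common vertex. The only such graph is $\Gamma_{23}$. Stokes'
theorem collapses its two bigons as before, and the coefficient is
\[
\pm\tfrac12\dim U\,\dim U'\;w(a_1,a_2),
\]
the wheel being that of $P$. By Proposition \ref{prop-tor} and \eqref{sat}, this
is a nonzero multiple of $\vartheta'(s)^2G''(\pi/2)\ne0$.

No other monomial involves both variables, for the same reason of support. Nor
does $z_1^2$ occur. It could only come from $\Gamma_{34}$, with $d\beta_1$ on both
regular edges, and we claim that this integral is zero. Apply Stokes' theorem to
one of these edges. Since $\beta_1$ is smooth on $M\times M$, the argument of
Proposition \ref{prop-var} leaves only the faces on which a single bigon
collapses. These contribute nothing, because the regular part of $\heta_0$ is
zero. So $A_\Gamma$ is an affine function of $z_1$, and it is nonconstant for a
suitable $z_2$.
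\end{proof}

\section{Discussion}\label{sec-disc}
Let $E$ be the adjoint system of a semisimple group. For $W=\Lambda^2E$, the
cocycles built from the structure constants give the invariants of \cite{CS,KL}.
The adapted propagators of \cite{KL} correspond to taking for $W$ the kernel of
the bracket. Then $\Lambda^2E/W\cong E$ is acyclic, so $\cP_W$ is again a point.

For orthogonal $E$, the trivalent graphs of $\GW{W_0}$ are just those of $\GE$.
Indeed, a trivalent vertex with a loop would pair $W_0$ with $E$, and these have
no irreducible summand in common. The correction to the theorem of Bott and
Cattaneo is therefore an additional linear condition on the graphs with a multiple
edge. In particular, a cocycle of $\GE$ without multiple edges always gives a
numerical invariant. Nothing is gained from a larger $W$: restricting the
arguments of the loops maps its cocycles to cocycles of $\GW{W_0}$ with the same
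invariants.

At the end of \cite{BC2} it is asked whether general tensors produce new cocycles.
Those of section \ref{sec-ex} are new in a definite sense. They cannot be
completed, by adding graphs with loops, to cocycles of $\GW{\Lambda^2E}$, since
their integrals would then be invariant. In particular they are not linear
combinations of the Chern--Simons cocycles of flat metric Lie brackets on $E$.

Two questions are not settled here. We do not know whether Proposition
\ref{prop-eq} extends to orders $m\ge3$. Also, Theorem \ref{thm-2}(3) concerns the
integrals as they are defined in \cite{BC2}. It leaves open whether some further
normalization can single out a point of $\cP_0$, at which the polynomials of
Theorem \ref{thm-1} could then be evaluated.

\end{document}
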